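# Perfect Morse functions on elliptic surfaces and their fiber sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every simply connected fiber sum $X\#_TE(n)$ has a handle decomposition without 1- and 3-handles once $n$ is large. Here $X$ is any closed 4-manifold and $T$ is any torus of square zero. For the elliptic surfaces $E(n)_{p,q}$ it suffices that $\min\{p,q\}<5n$. This gives counterexamples to a conjecture of Gompf for every $n$ and for every pair $(p,q)$. For the knot surgeries $E(n)_K$ it suffices that $K$ has bridge number less than $5n$.

## 1. Introduction

Manifolds are smooth and oriented, and closed 4-manifolds are connected. Call a closed 4-manifold *perfect* if it has a handle decomposition without 1- and 3-handles. Problem 4.18 of Kirby's list [Ki] asks whether every simply connected closed 4-manifold is perfect, or at least has a decomposition without 1-handles.

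The classical test cases are the elliptic surfaces $E(n)_{p,q}$, with $p,q$ coprime, and the knot surgeries $E(n)_K$ of Fintushel and Stern [FS]. Harer, Kas and Kirby [HKK] conjectured that $E(1)_{2,3}$ is not perfect. Gompf [G1] conjectured the same for all $E(n)_{p,q}$ with $p,q\ge2$ (see also [Y, Ku]). Write $\operatorname{br}(K)$ for the bridge number of $K$.

**Known results on perfect manifolds.**

- Akbulut proved that $E(1)_{2,3}$ is perfect [A1], and extended this to an infinite family of manifolds $E(1)_K$ [A2].
- Monden and Yabuguchi [MY] treated $E(1)_{2,2h+1}$ and $E(n)_{T(2,2h+1)}$.
- Lee and Yun [LY] treated $E(n)_K$ for fibered two-bridge knots and for Stallings knots.
- Baykur [B] constructed irreducible perfect manifolds with prescribed signature and spin type.

To my knowledge, no $E(n)_{p,q}$ with $n,p,q\ge2$ was known to be perfect.

**Known results on removing only the 1-handles.**

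- Yasui [Y] treated $E(n)_{p,q}$ for $(p,q)=(2,3),(2,5),(3,4),(4,5)$.
- Kusuda [Ku] treated $(5,6),(6,7),(7,8),(8,9)$ for $n\ge4,5,9,24$ respectively.
- Tange [T] treated $E(n)_{p,q}$ for $\min\{p,q\}\le4$, $E(1)_{p,q}$ for $\min\{p,q\}\le9$, and $E(n)_K$ for $\operatorname{br}(K)\le9n$.

**New results.** Let $T\subset X$ be an embedded torus with trivial normal bundle, and let $X_n=X\#_TE(n)$ be the sum along $T$ and a regular fiber. The complement of a fiber in $E(n)$ is simply connected, so
$$\pi_1(X_n)\cong G:=\pi_1(X)/\langle\!\langle\pi_1(T)\rangle\!\rangle .$$

**Theorem A.** *Let $X$ be any closed 4-manifold, let $T\subset X$ be as above, and let $r$ be the minimal number of generators of $G$. For all sufficiently large $n$, the manifold $X_n$ has a handle decomposition with one 0-handle, $r$ 1-handles, $r$ 3-handles and one 4-handle. In particular, if $G=1$, then $X_n$ is perfect for all large $n$.*

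So both parts of Problem 4.18 have a positive answer stably, where stabilizing means taking the fiber sum with $E(1)$. Unlike connected sum with $S^2\times S^2$, this operation keeps elliptic surfaces elliptic. It also keeps $X$ symplectic when $T$ is symplectic [G2].

For the classical families we obtain explicit bounds.

**Theorem B.** *Let $n\ge1$ and let $p,q$ be coprime positive integers. If $\min\{p,q\}<5n$, then $E(n)_{p,q}$ is perfect. If $\min\{p,q\}<10n$, it has a handle decomposition without 1-handles.*

**Theorem C.** *Let $n\ge1$ and let $K\subset S^3$ be any knot. If $\operatorname{br}(K)<5n$, then $E(n)_K$ is perfect. If $\operatorname{br}(K)<10n$, it has a handle decomposition without 1-handles.*

These two theorems contain all the existence results for $E(n)_{p,q}$ and $E(n)_K$ listed above. For each pair $(p,q)$, Gompf's conjecture fails for all but finitely many $n$. For each $n$, it fails for infinitely many pairs. Moreover, every Alexander polynomial is realized by a knot of bridge number at most three [F]. Hence for $n\ge 2$, every Seiberg–Witten invariant produced by knot surgery on $E(n)$ is that of a perfect manifold.

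We do not solve the unstable Problem 4.18. In particular, we do not decide whether $E(n)_{p,q}$ is perfect when $\min\{p,q\}\ge5n$.

**Method.** We follow the strategy of [A1]: cancel the 1-handles using vanishing cycles, turn the handlebody upside down, and cancel again. Using separate vanishing cycles at the two ends also appears in [B, LY], and the use of bridge position is due to Tange [T].

The main difficulty is that summing with $E(n)$ supplies $12n$ new handles but also puts $n$ full twists into the old attaching circles. The complexity therefore grows along with the supply. The new observation is that these twists can be removed using a number of vanishing cycles that does not depend on $n$. The price is some knotting, which does not affect cancellation.

## 2. Preliminaries

### Handles

Write a handle decomposition as $X=H_-\cup(\text{2-handles})\cup H_+$. Here $H_-$ is the union of the 0-handle and the 1-handles, and $H_+$ is the union of the 3-handles and the 4-handle. The 2-handles are attached along a link, so they may be attached in any order.

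A 2-handle $h$ has an attaching circle $\alpha(h)\subset\partial H_-$ and a belt circle $\beta(h)\subset\partial H_+$. Turning $X$ upside down exchanges $H_-$ with $H_+$ and $\alpha$ with $\beta$. We use two standard facts [GS, Chapters 4–5].

**(S)** Sliding $h$ over $h'$ is, upside down, sliding $h'$ over $h$. Up to isotopy, it does not change the link of attaching circles other than $\alpha(h)$, nor the link of belt circles other than $\beta(h')$.

**(C)** Let $S_1,\dots,S_k$ be the belt spheres of some of the 1-handles. Suppose that $\alpha(h_i)$ meets $S_i$ transversely once and misses $S_j$ for $j>i$. Then $H_-\cup h_1\cup\dots\cup h_k$ is a 1-handlebody with $k$ fewer 1-handles. This can be applied at both ends at once if the two sets of 2-handles are disjoint.

When we simplify a sublink, we ignore the other components. Bands can be perturbed to miss them, and ambient isotopies carry them along.

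**Lemma 1.** *Let $u_1,\dots,u_k$ be a framed link in a compact 3-manifold $V$. Let $E_1,\dots,E_k$ be disjoint properly embedded discs, transverse to the link, with $|u_i\cap E_j|=\delta_{ij}$. Let $\gamma$ be a properly embedded arc that misses the link and has its endpoints off the discs. By sliding $\gamma$ over the $u_i$ inside $V$, we can make it disjoint from all the discs. This does not change its isotopy class, rel endpoints, in the manifold obtained by surgery on the link.*

*Proof.* Join a point of $\gamma\cap E_i$ to the point where a framed parallel of $u_i$ meets $E_i$, by an arc in $E_i$ that avoids the other intersection points. Thicken this arc normally to $E_i$ and use it as the band for a slide. This removes one point of $\gamma\cap E_i$ and creates no new intersection with any disc. Repeat. Each slide is an isotopy across a meridian disc of a surgery solid torus. ∎

### Inserting $E(n)$

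Let $F$ be a torus, and let $D\subset F$ be a union of one or two disjoint discs. Write $\tau_c$ for the right-handed Dehn twist about $c$, and $\tau_\partial$ for the product of the twists about the components of $\partial D$. We use two factorizations of $\tau_\partial^n$ in the mapping class group of $F\setminus\operatorname{int}D$. Each consists of twists about $12n$ nonseparating curves $c_1,\dots,c_{12n}$.

**(W1)** *If $D$ is two discs, there is such a factorization whose first $4n$ curves all equal one curve $a$.*

Take the $n$-th power of the chain relation $(\tau_a\tau_b\tau_{a'})^4=\tau_\partial$ [FM]. Move each $\tau_a$ to the front, conjugating the twists it passes.

**(W2)** *If $D$ is one disc and $a$ is a nonseparating curve missing it, there is such a factorization whose first $10n-1$ curves equal $a$, and whose other $2n+1$ curves each meet $a$ once.*

Choose $b$ meeting $a$ once, and abbreviate the twists to $a,b$. Then $aba=bab$. The element $z=(ab)^3=(aba)^2=a^2ba^2b$ is central, and $z^2=\tau_\partial$. Also
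$$aba^3ba=(aba)\,a\,(aba)=b\,(aba)^2=bz.$$
So replacing one letter $b$ in a word by $aba^3ba$ multiplies the word by $z$. It adds five letters $a$ and one letter $b$. Doing this $2n-1$ times to $a^2ba^2b$ gives a word for $z^{2n}$ with $10n-1$ letters $a$ and $2n+1$ letters $b$. Now move the letters $a$ to the front. The remaining curves have the form $\tau_a^k(b)$, which proves (W2).

We quote three facts about elliptic surfaces [G1; GS, §§8.1–8.3].

- A genus one Lefschetz fibration over $S^2$ with $12n$ vanishing cycles, all nonseparating, is $E(n)$.
- A fiber sum with $E(n)$ does not depend on the choice of fiber-preserving gluing map.
- The result of logarithmic transformations on regular fibers of $E(n)$ depends only on the multiplicities.

Suppose that $X=X_-\cup_YX_+$ and that $F\times J\subset Y$, where $J$ is an interval and $T=F\times\{\mathrm{pt}\}$. Given one of the factorizations above, let $L$ be the link with components $c_i\times\{\theta_i\}$, where $\theta_1<\dots<\theta_{12n}$. Give each component framing $-1$ relative to its level torus, and let $Y_L$ be the result of surgery.

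**Lemma 2.** *We have $X_n=X_-\cup(\text{2-handles along }L)\cup_\Phi X_+$. The diffeomorphism $\Phi:Y_L\to Y$ is the identity outside $F\times J$ and has the following properties.*

1. *It sends the $i$-th belt circle to a curve in $F\times\{\theta_i\}$, with framing $\pm1$ relative to that torus.*
2. *If $c_1=\dots=c_{i-1}=a$, that curve is the image of $c_i$ under a power of $\tau_a$. Below the $i$-th handle, $\Phi$ is then the identity outside $Z\times J$, where $Z$ is a thin annulus about $a$.*
3. *On $D\times J$, the map $\Phi$ is the identity up to level $\theta_{12n}$. Above that level it rotates each disc through $n$ full turns.*

*Proof.* Insert a collar $Y\times[0,1]$. Attaching the handles turns the neighborhood $F\times J\times[0,1]$ of $T$ into a Lefschetz fibration over a square with trivial total monodromy. This is the complement of a fiber neighborhood in $E(n)$. So any level-preserving $\Phi$ yields $X_n$.

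Surgery on $c_i\times\{\theta_i\}$ amounts to cutting along that level and regluing by a Dehn twist about $c_i$. Define $\Phi$ on each level to be the composition of the twists accumulated so far. This gives (1) and (2). Above the last handle the composition is $\tau_\partial^{\pm n}$, up to isotopy rel $D$. We isotope it to the identity by rotating the discs, which gives (3). ∎

## 3. Proof of Theorem A

A *parallel family* is a set of circles $a\times\{\theta_i\}$ in a solid torus $Z\times J'$, each with framing $\pm1$ relative to its level annulus. An *$m$-move* on a link replaces a pure braid on at most $m$ strands, inside a ball $D^2\times I$, by the trivial braid. A crossing change is a 2-move.

**Lemma 3.** *Let $K$ be a sublink of the attaching link. Suppose that $K$ can be changed into $K'$ by isotopies and a sequence of $m_i$-moves, and put $N=\sum m_i(m_i-1)$. Suppose that the attaching link contains a parallel family of $3N$ circles in a solid torus disjoint from $K$.*

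*Then handle slides turn $K$ into $K'$ with local knots tied in its components. Every slide used is over a member of the parallel family.*

The point is that $N$ depends only on the numbers of strands, and not on the braids.

*Proof.* Divide the family into consecutive triples $e_1,e_2,e_3$. The framed parallel of $e_2$ differs from $e_1$ by one turn around $e_2$. So subtracting $e_2$ from $e_1$ turns $e_1$ into a small meridian of $e_2$. Next subtract $e_3$ from $e_2$, which turns $e_2$ into a small meridian of $e_3$. The first two circles now form a Hopf link in a ball. We thus have $N$ Hopf links in disjoint balls that miss $K$.

Let $u\cup u'$ be one of them. Move its ball next to any chosen strand of $K$, and slide that strand over $u'$ along a short band. This is a connected sum with an unknot, so the isotopy class of $K$ is unchanged. Afterwards $u$ is a meridian of the chosen strand, and we ignore $u'$ from now on. So each Hopf link supplies one meridional handle wherever we want it.

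Now consider a pure braid on $m$ strands. By Artin combing, it is a product of at most $m$ layers, in each of which all strands but one are vertical. Fix a layer $D^2\times I'$. Use $m-1$ Hopf links to put a meridional handle on each vertical strand. Let $V$ be the layer with thin neighborhoods of the vertical strands removed.

Choose disjoint arcs in $D^2$ from the $m-1$ holes to $\partial D^2$. Their products with $I'$ are discs in $V$ dual to the meridional handles, and they cut $V$ into a ball. By Lemma 1 we can slide the moving strand into this ball. It is then isotopic in $V$ to a vertical strand with a local knot.

This performs an $m$-move, up to local knots, using at most $m(m-1)$ Hopf links. Local knots and unused Hopf links lie in small balls, which we keep away from later moves. ∎

Call a handle decomposition *adapted* if its 2-handles are divided into *lower* and *upper* ones so that $T$ lies, after an isotopy, in
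$$Y=\partial(H_-\cup\text{lower 2-handles}).$$
Adapted decompositions exist. Give $T\times D^2$ its standard handles, of indices $0,1,1,2$, and extend to $X$. Declare this 2-handle lower and all others upper. Then push $T$ into $T\times\partial D^2$, away from the feet of the other 1-handles.

A slide preserves adaptedness unless a lower handle slides over an upper one. Indeed, the other slides take place on one side of $Y$, or are isotopies of upper attaching circles in $Y$.

**Lemma 4.** *Fix an adapted decomposition of $X$. There is a number $m$ with the following property. For every $n$, the manifold $X_n$ has a decomposition with the same $H_\pm$, the old 2-handles, and $12n$ new ones, such that:*

1. *One $m$-move restores the attaching link of the old handles to what it was in $X$, ignoring framings. The same holds for their belt link.*
2. *There are $4n$ new handles whose attaching circles form a parallel family in a solid torus missing the old attaching link. The same holds for their belt circles and the old belt link.*
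3. *The decomposition is adapted to a parallel copy of $T$, whether we declare all new handles lower or all of them upper.*

*Proof.* The upper attaching circles and the lower belt circles form a link in $Y$. Choose $F\times J$ so that this link meets it in vertical arcs, and let $m$ be their number. Choose disjoint discs $D_-,D_+\subset F$ so that $D_-\times J$ contains the arcs of the upper attaching circles and $D_+\times J$ contains those of the lower belt circles. Apply Lemma 2 with (W1).

Seen from below, the lower belt circles are unchanged, and the upper attaching circles acquire $n$ full twists in $D_-\times J$. This ball misses the lower belt circles, so it is a ball in $\partial H_-$. Seen from above, the same argument applies to $D_+\times J$. This proves (1).

The first $4n$ new handles satisfy (2), by parts (1) and (2) of Lemma 2. Finally, a level torus at an end of $J$ lies both in the level before the new handles and in the level after them. This proves (3). ∎

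*Proof of Theorem A.* Start with an adapted decomposition of $X$ having $g$ 1-handles and $g'$ 3-handles.

**Step 1: idle handles.** Call a 2-handle *idle* if its attaching circle and its belt circle are both null-homotopic, in $\partial H_-$ and $\partial H_+$ respectively.

Suppose that $e_1,e_2,e_3$ have freely homotopic attaching circles and freely homotopic belt circles. Slide $e_1$ over $e_2$ to make $\alpha(e_1)$ null-homotopic. Then turn upside down and slide $e_1$ over $e_3$ to make $\beta(e_1)$ null-homotopic. By (S) the two operations do not interfere, so $e_1$ becomes idle.

Apply Lemma 4 twice, declaring the new handles upper the first time and lower the second time. For a suitable $n_0$, this gives an adapted decomposition of $X_{n_0}$ with upper idle handles $h_1,\dots,h_g$ and lower idle handles $h'_1,\dots,h'_{g'}$. Call all other 2-handles *ordinary*.

**Step 2: cancellation up to homotopy.** Let $x_1,\dots,x_g\in\pi_1(H_-)$ be the generators given by the 1-handles. Add $r$ cancelling pairs of 1- and 2-handles, with the new 2-handles lower and ordinary. Slide the new 1-handles so that the corresponding generators $y_1,\dots,y_r$ map to generators of $G$. Do the same upside down, with the new 2-handles upper.

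Choose words $w_i$ in $y_1,\dots,y_r$ with $x_iw_i=1$ in $G$. The ordinary attaching circles normally generate the kernel of $\pi_1(\partial H_-)\to G$. A slide can multiply the class of $\alpha(h_i)$ by any conjugate of an ordinary attaching circle or of its inverse. So by sliding the $h_i$ over ordinary handles, we can make $\alpha(h_i)$ represent $x_iw_i$.

The link $K=\bigcup\alpha(h_i)$ is then homotopic to a link $K'$ whose $i$-th component meets the belt sphere of $x_j$ in exactly $\delta_{ij}$ points. Hence some finite number $c$ of crossing changes turns $K$ into $K'$.

By (S), the belt circles of all the $h_i$ and $h'_j$ are still null-homotopic. We may therefore turn upside down and treat the $h'_j$ in the same way. These slides are over ordinary handles, so they leave $K$ unchanged. Let $c'$ be the number of crossing changes needed at this end.

In the original orientation, each slide in this step is a slide of an upper handle or a slide over a lower handle. So the decomposition of $X_{n_0}$ is still adapted. We now fix it, together with $c$, $c'$ and the number $m$ given for it by Lemma 4.

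**Step 3: geometric cancellation.** Put $N=m(m-1)+2c$ and $N'=m(m-1)+2c'$. Let $k\ge1$ be any integer with $4k\ge3(N+N')$, and use Lemma 4 to decompose $X_{n_0+k}$. In this decomposition, one $m$-move and $c$ crossing changes turn $\bigcup\alpha(h_i)$ into $K'$.

Apply Lemma 3, using $3N$ of the $4k$ parallel handles. Now $\bigcup\alpha(h_i)$ is $K'$ with local knots, and we place these knots away from the belt spheres. By (S), the belt link of the $h'_j$ and of the unused parallel handles has not changed.

Turn upside down and apply Lemma 3 to the $h'_j$, using $3N'$ unused parallel handles. By (S), this does not change $\bigcup\alpha(h_i)$.

By (C), the $h_i$ cancel $g$ of the 1-handles and the $h'_j$ cancel $g'$ of the 3-handles. Exactly $r$ of each remain. ∎

## 4. Proof of Theorem B

Assume that $p\le q$. We first treat the case $p<5n$.

### The model

Let $Y=S^1_x\times S^1_y\times S^1_\theta$ and $F=S^1_x\times S^1_y$, where $S^1=\mathbb R/\mathbb Z$. Choose integers $p',q'$ with $pq'-qp'=1$. In the $(y,\theta)$-torus, take closed geodesics $\ell_-$ and $\ell_+$ in the classes $(p',p)$ and $(q',q)$. They meet exactly once. Put $x_-=0$ and $x_+=\frac12$, and define
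$$k_\pm=\{x_\pm\}\times\ell_\pm,\qquad A_\pm=S^1_x\times\ell_\pm,\qquad A'_\pm=\{x=x_\pm\}.$$

Let $X_\pm$ be a copy of $T^2\times D^2$, with its boundary identified linearly with $Y$ so that $k_\pm=\{\mathrm{pt}\}\times\partial D^2$. Give it the product handle decomposition, with a 0-handle, two 1-handles and one 2-handle $h_\pm$. We arrange that the cocore of $h_\pm$ has boundary $k_\pm$, and that the belt spheres of the two 1-handles appear in $Y\setminus k_\pm$ as $A_\pm\setminus k_\pm$ and $A'_\pm\setminus k_\pm$.

The manifold $X=X_-\cup_YX_+$ is obtained from $T^2\times S^2$ by logarithmic transformations of multiplicities $p$ and $q$. Hence $X_n=E(n)_{p,q}$.

In $X$, the circle $k_+$ meets $A_-$ once, and $k_-$ meets $A_+$ once. We will insert $E(n)$ so that both statements remain true.

### Blocks and slabs

Choose a short $\theta$-interval $J$ over which $\ell_-$ and $\ell_+$ are disjoint. After reparametrizing $y$ over $J$, they consist of vertical arcs through $p$ *negative* points and $q$ *positive* points of $S^1_y$, respectively.

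Group these points into maximal cyclic runs of equal sign, called *blocks*. There are $m\le2p$ blocks. Enclose them in the interiors of disjoint closed intervals, and choose $y_0$, so that
$$y_0<I_1<\dots<I_m<y_0+1.$$
Call $Q_j=S^1_x\times I_j$ the $j$-th *slab*. Let $z_j\in Q_j$ be a point such that $\{z_j\}\times J$ is one of the strands of $k_-\cup k_+$.

Let $a=S^1_x\times\{y_0\}$, with a thin annular neighborhood $Z$ missing the slabs. Choose strictly nested rectangles $O_1\subset\dots\subset O_m=D$. We require that $O_j$ contains $z_1,\dots,z_j$ in its interior and lies in $S^1_x\times(\min I_1,\max I_j)$.

For $j\ge2$, let $P_j$ be the braid that moves $z_j$ once around the annulus $O_j\setminus O_{j-1}$. The $P_j$ commute, and $P_2\cdots P_m$ is a full twist.

Apply Lemma 2 with (W2). Orient the $P_j$ so that the rotation in Lemma 2(3) produces the braid $(P_2\cdots P_m)^n$. Since
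$$m+1\le2p+1\le10n-1,$$
we can divide $J$ into consecutive intervals $J_1,J_2,\dots,J_m,J_*$ as follows.

- $J_1$ contains two components $e_-,e_+$ of $L$, both copies of $a$.
- Each $J_j$ with $2\le j\le m$ contains one component $e_j$, also a copy of $a$.
- $J_*$ contains the rest of $L$ and the rotation.

The exterior of $L$ embeds in $Y$ in two ways. We call the inclusion the *lower view* and $\Phi$ the *upper view*. Either view may be changed by an ambient isotopy of $Y$ without changing $X_n$.

**Claim.** *There are disjoint arcs $\gamma_1,\dots,\gamma_m$ in $(F\times J)\setminus L$, with $\partial\gamma_j=\{z_j\}\times\partial J$, that are vertical over $J_1$ and have the following property. After isotopies of the two views supported in $F\times(J\setminus J_1)$:*

- *in both views, each $\gamma_j$ lies in $Q_j\times J$;*
- *in the lower view, the arcs of the negative blocks are vertical;*
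- *in the upper view, the arcs of the positive blocks are vertical.*

*Proof.* Start with the vertical arcs of the lower view. For each $j\ge2$ we will change $\gamma_j$ over $J_j$ only. Consider the pair of pants
$$\Pi_j=\big(S^1_x\times[y_0-\epsilon,\max I_j]\big)\setminus\operatorname{int}O_{j-1},$$
where $\epsilon$ is small and $Z\subset\operatorname{int}\Pi_j$. It contains $Q_j$ and the support of $P_j$, and it contains no $z_i$ with $i\ne j$.

Put $V_j=\Pi_j\times J_j$. By Lemma 2, $\Phi$ identifies the result of surgery on $e_j\subset V_j$ with $V_j$, and it sends the belt circle to a level copy of $a$.

Let $\delta\subset\Pi_j$ be an arc from $S^1_x\times\{y_0-\epsilon\}$ to $\partial O_{j-1}$ that crosses $a$ once and misses $Q_j$. Put $E=\delta\times J_j$. Cutting $\Pi_j$ along $\delta$ gives an annulus in which $Q_j$ is a boundary collar. Therefore:

$(*)$ Any arc in $V_j\setminus E$ with endpoints $\{z_j\}\times\partial J_j$ is isotopic in $V_j$, rel endpoints, into $Q_j\times J_j$.

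*Suppose block $j$ is positive.* Over $J_j$, first replace $\gamma_j$ by the arc that is the moving strand of $P_j^{-n}$ in the upper view. Then, in the lower view, slide it over $e_j$ until it misses $E$, using Lemma 1. In the upper view it is still isotopic to the moving strand of $P_j^{-n}$. In the lower view it is isotopic into its slab, by $(*)$.

*Suppose block $j$ is negative.* Let $\Psi$ be a level-preserving diffeomorphism of $V_j$ that takes the vertical arc to the moving strand of $P_j^{-n}$. Choose $\Psi$ to be the identity on $Z\times J_j$ and over the first half of $J_j$. In the upper view, the disc $\Psi(E)$ meets the belt circle of $e_j$ once.

Using Lemma 1 upside down, slide $\gamma_j$ over this belt circle until it misses $\Psi(E)$. In the lower view it is still isotopic to the vertical arc. In the upper view, by $(*)$, it is isotopic to $\Psi(\gamma')$ for some arc $\gamma'\subset Q_j\times J_j$. We may take $\gamma'$ to be vertical over the second half of $J_j$. Then $\Psi(\gamma')$ is an arc in the slab followed by the moving strand of $P_j^{-n}$.

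These isotopies take place in the $V_j$, which miss the other arcs. The lower view is now as required.

In the upper view, consider the slab portion of a negative arc $\gamma_j$. Since $Q_j$ misses $\Pi_i$ for $i<j$, we can slide this portion down inside $Q_j\times J$ to the beginning of $J_2$. Do this for all negative blocks. What remains above these portions is the braid
$$P_2^{-n}\cdots P_m^{-n}\,(P_2\cdots P_m)^n=1.$$
Straightening it proves the claim. ∎

### Cancellation

Replace $\gamma_j$ by as many parallel strands as block $j$ has points. Take them to be untwisted in the view in which $\gamma_j$ is vertical. Let them run in a thin neighborhood of $\gamma_j$, and let them fan out inside the slab so as to agree with $k_\pm$ over $J_1$ and near the far end of $J$. In those places the two views agree on the slabs.

Close these strands up using the parts of $k_\pm$ outside $F\times J$. We obtain disjoint knots $\kappa_-,\kappa_+$ in the exterior of $L$. After isotopies inside the slabs, $\kappa_-=k_-$ in the lower view and $\kappa_+=k_+$ in the upper view.

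So $X_n$ has a decomposition with two 1-handles, two 3-handles, and 2-handles $h_-$, $h_+$ and those along $L$. The belt circle of $h_-$ is $\kappa_-$, and the attaching circle of $h_+$ is $\kappa_+$.

In the lower view, $e_-$ meets $A'_-$ once and misses $A_-$. Over $J$, the knot $\kappa_+$ lies in the positive slabs, which miss $A_-$. Elsewhere it equals $k_+$. So it meets $A_-$ exactly once. By (C), $e_-$ and $h_+$ cancel both 1-handles.

In the upper view, the belt circle of $e_+$ meets $A'_+$ once and misses $A_+$, and $\kappa_-$ meets $A_+$ exactly once. So $e_+$ and $h_-$ cancel both 3-handles. The four 2-handles are distinct, so $E(n)_{p,q}$ is perfect.

Finally, suppose only that $p<10n$. Run the same construction with the positive blocks alone, so that $m\le p$, and omit $e_+$. This needs $m\le10n-1$ copies of $a$. In the lower view, make $L$ disjoint from $k_-$ by a small isotopy. As before, $e_-$ and $h_+$ cancel both 1-handles. ∎

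## 5. Proof of Theorem C

Let $k=\operatorname{br}(K)$, and let $M$ be the exterior of $K$, with $\partial M=\mu\times\lambda$. Bridge position gives $M$ a handle decomposition with one 0-handle, $k$ 1-handles and $k-1$ 2-handles. The cocores of the 1-handles are the lower bridge discs. The meridians $\mu_1,\dots,\mu_k\subset\partial M$ of the lower bridges are geometrically dual to these discs. Hence, by (C):

$(**)$ Attaching 2-handles to $I\times M$ along the curves $\{\mathrm{pt}\}\times\mu_i$, with any framings, cancels all its 1-handles.

Put $U=S^1\times D^2$, with $\partial D^2=\lambda$, and let $C=S^1\times\{0\}$. Then
$$X=S^1\times S^3_0(K)=(S^1\times M)\cup(\mu\times U).$$
For $T=\mu\times C$ we have $X_n=E(n)_K$ [FS].

### Splitting $X$ along a hypersurface containing $T$

Divide $D^2$ into half-discs $B_\pm$, and put $\lambda_\pm=\lambda\cap B_\pm$. Divide $S^1$ into intervals $I_\pm$ with midpoints $t_\pm$.

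Start with the two solid tori $S^1\times B_\pm$. Transfer a thin neighborhood of $\{t_-\}\times\lambda_+$ from the positive side to the negative side. Transfer a thin neighborhood of $\{t_+\}\times\lambda_-$ from the negative side to the positive side. Call the resulting pieces $U_\pm$.

Then $U_\pm\cap\partial U$ is an annulus with core $\{t_\pm\}\times\lambda$. The disc $\Delta=U_-\cap(\{t_+\}\times B_-)$ cuts $U_-$ into a collar of its annulus. So $U_-$ is this collar together with one 1-handle, whose cocore is $\Delta$. The same holds for $U_+$.

The surface $\Sigma=U_-\cap U_+$ is a twice-punctured torus. It contains $C$, and $\partial\Delta$ meets $C$ once. In particular, $C$ does not separate $\Sigma$.

After an isotopy near $\partial U$, the two annuli are $I_\pm\times\lambda$. Put
$$X_\pm=(I_\pm\times M)\cup(\mu\times U_\pm).$$
The common boundary $Y$ contains $\mu\times\Sigma$. Hence it contains $F\times J=\mu\times(C\times J)$, where $C\times J$ is a thin neighborhood of $C$ in $\Sigma$.

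The piece $X_-$ is obtained from $I_-\times M$ by attaching the product of $\mu$ with a 3-dimensional 1-handle. This product consists of a 4-dimensional 1-handle and a 2-handle. The belt circle of this 2-handle is $\{*\}\times\partial\Delta$. In its complement, the belt sphere of this 1-handle appears as $(\mu\setminus\{*\})\times\partial\Delta$.

### Cancellation

Apply Lemma 2 with (W2) and $a=\mu$. Take $k$ components of $L$ that are copies of $a$, and one component $f$ that meets $a$ once. We claim that these handles cancel all the 1-handles of $X_-$.

The copies of $a$ are circles $\mu\times\{s_i\}$ with $s_i\in\Sigma$. The curve $f$ lies in $\mu\times C'$, where $C'$ is parallel to $C$. Since $\Sigma\setminus C'$ is connected, we can move the points $s_i$ in it, away from the 1-handle of $U_-$, to any prescribed positions along $\lambda$. This isotopy fixes $f$ and takes the $k$ circles to $\mu_1,\dots,\mu_k$. By $(**)$, they cancel the 1-handles of $I_-\times M$. The curve $f$ meets $\mu\times\partial\Delta$ once, so it cancels the remaining 1-handle.

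All other handles of $X_n$ have index at least two. Since (W2) supplies $10n-1$ copies of $a$, this proves the second assertion of the theorem.

Now suppose that $k<5n$, so that $2k\le10n-1$. Let $f'$ and $f$ be the first and second components of $L$ that are not copies of $a$. Use $f$ and $k$ copies of $a$ for $X_-$, as above.

By Lemma 2, the belt circles of $k$ other copies of $a$ are level copies of $a$ in $\partial X_+$. The belt circle of $f'$ is a level curve that meets $a$ once. So the same argument, upside down, shows that these $k+1$ handles cancel all the 1-handles of $X_+$.

Attach the first set of handles first and the second set last. Then $X_n$ consists of a 0-handle, 2-handles and a 4-handle. ∎
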